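\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\k}{\Bbbk}
\newcommand{\Si}{\mathfrak{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Pol}{\mathsf{Pol}}
\newcommand{\smod}{\mathsf{smod}}
\newcommand{\svec}{\mathsf{svec}}
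\newcommand{\Ver}{\mathsf{Ver}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\Hb}{\overline{H}}

\title[Sharp bounds for polynomial functors]{Sharp bounds for the evaluation of polynomial functors on superspaces and Verlinde categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the exact range of $m,n,d$ in which evaluation identifies the categories $\Pol^\I_d$ and $\Pol^\II_d$ of strict polynomial superfunctors with the supermodules over $\Sc(m|n,d)$ and $\Qc(n,d)$. We solve the corresponding problem for every object $X$ of the Verlinde category $\Ver_p$, which answers a question of Coulembier. More precisely, we classify the simple polynomial functors on $\Ver_p$ and decide which of them vanish on $X$. The main step is to show that the projective summands of the tensor powers of $X$ span a level one Demazure module for $\widehat{\mathfrak{sl}}_p$. This also determines when the group algebra of the symmetric group acts faithfully on $X^{\otimes d}$.
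\end{abstract}

\section{Introduction}

Friedlander and Suslin \cite{FS} showed that a strict polynomial functor of degree $d$ can be recovered from its value on one vector space $\k^n$ with $n\ge d$. Evaluation at such a space is an equivalence onto the modules over the Schur algebra $S(n,d)$. Their bound is optimal, since $\Lambda^d$ vanishes on smaller spaces.

Axtell \cite{Ax1} defined two categories of polynomial functors on superspaces, over a field $\k$ of characteristic different from $2$. His main result \cite[Theorem 4.2]{Ax1} states that the evaluation functors
\begin{equation}\label{eq:ev}
\Pol^\I_d\longrightarrow{}_{\Sc(m|n,d)}\smod,\qquad \Pol^\II_d\longrightarrow{}_{\Qc(n,d)}\smod
\end{equation}
are equivalences if $m,n\ge d$. The same hypothesis appears in his extension to generalized Schur superalgebras \cite{Ax2}. Coulembier \cite{Co} then attached strict polynomial functors to any symmetric tensor category. He called an object \emph{relatively $d$-discerning} if evaluation at it is an equivalence in degree $d$, and asked for the minimal such objects in the category of superspaces and in the Verlinde category $\Ver_p$. Coulembier and Hu \cite{CH} solved this problem for the category $\Ver_4^+$ in characteristic $2$.

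Our purpose is to give necessary and sufficient conditions for both functors in \eqref{eq:ev}, and for every object of $\Ver_p$. Let $p$ be the characteristic of $\k$, with $p=\infty$ in characteristic zero, and put
\begin{equation}\label{eq:nuI}
\nu^\I(m,n)=\begin{cases}
(m+1)(n+1)& \text{if } m+n+2\le p,\\[2pt]
(m+1)(n+1)-\big\lfloor \tfrac14(m+n+2-p)^2\big\rfloor&\text{if } |m-n|\le p\le m+n+2,\\[2pt]
p\,(\min(m,n)+1)&\text{if } p\le |m-n|,
\end{cases}
\end{equation}
\begin{equation}\label{eq:nuII}
\nu^\II(n)=\sum_{a=1}^{n+1}\min(a,p).
\end{equation}
The functors \eqref{eq:ev} are equivalences exactly when $d<\nu^\I(m,n)$ and $d<\nu^\II(n)$, respectively (Theorem \ref{thm:super}). Thus the rank that is needed has order $\sqrt d$ in characteristic zero, and order $d/p$ for fixed finite $p$.

The type I statement is a special case of our main result, Theorem \ref{thm:main}, which gives the exact bound for each object of each tensor subcategory of $\Ver_p$. For $\Ver_p$ itself, with $p\ge5$ and $d\ge p$, the answer is very simple. If $L_1,\dots,L_{p-1}$ are the simple objects, then there is a unique minimal $d$-discerning object, namely
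\[
(L_1\oplus\dots\oplus L_{p-1})^{\oplus\lfloor d/p\rfloor}.
\]
Beyond the bound, we list the simple functors that vanish on a given object $X$ (Theorem \ref{thm:class}). We also find all $d$ for which $\k\Si_d$ acts faithfully on $X^{\otimes d}$ (Corollary \ref{cor:faithful}).

The closest earlier work is by Coulembier, Etingof, Kleshchev and Ostrik \cite{CEKO}, who solved the faithfulness problem for superspaces; we use their theorem. The simple supermodules of the Schur superalgebras were classified by Donkin \cite{Do}, Brundan and Kujawa \cite{BKu}, and Brundan and Kleshchev \cite{BKl}, and the super case is revisited in \cite[\S3]{CH}. Given these results, the two superspace bounds are fairly short deductions. The substance of this paper is the case of an arbitrary object of $\Ver_p$, for which, to our knowledge, neither the discerning bound nor the faithfulness bound was known.

The paper is arranged as follows. Section \ref{sec:prelim} attaches to each $X\in\Ver_p$ a $p$-core and a finite list of superspaces. In Section \ref{sec:proj} we prove that the projective summands of the tensor powers of $X$ span the Demazure module of this core, and that they are the projective summands common to the tensor powers of all the superspaces on the list. Section \ref{sec:simple} describes the remaining summands. The bounds are proved in Section \ref{sec:equiv}, where we also treat generalized Schur superalgebras. Two appendices contain a criterion for evaluation to be an equivalence and the facts about Demazure modules that we quote.

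We do not treat the higher Verlinde categories, or a type II analogue inside $\Ver_p$.

\section{Tensor powers in the Verlinde category}\label{sec:prelim}

Until the end of Section \ref{sec:verlinde}, the field $\k$ is algebraically closed of characteristic $p>2$. Modules are finite dimensional, and $M\mid N$ means that $M$ is isomorphic to a direct summand of $N$. We write $\ell(\lambda)$ for the number of nonzero parts of a partition, $\lambda_{>m}=(\lambda_{m+1},\lambda_{m+2},\dots)$, and $x_+=\max(x,0)$.

\subsection{Preliminaries}
Let $J_i$ be the indecomposable module of dimension $i$ for the cyclic group $C_p$. The category $\Ver_p$ is the semisimplification of $\mathrm{Rep}\,C_p$; see \cite{Os}. It receives a $\k$-linear symmetric monoidal functor $M\mapsto\overline M$, and its simple objects are $L_i=\overline{J_i}$ for $1\le i\le p-1$. We have $L_1=\one$. The object $L_{p-1}$ is an odd line, and $L_{p-1}\otimes L_i\cong L_{p-i}$. We regard superspaces as objects of $\Ver_p$ by setting $\k^{m|n}=L_1^{\oplus m}\oplus L_{p-1}^{\oplus n}$.

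\subsection{Summands of tensor powers}
For $X\in\Ver_p$ we have $X^{\otimes d}\cong\bigoplus_iW_i^d\otimes L_i$, where $W^d_i=\Hom(L_i,X^{\otimes d})$ is a $\k\Si_d$-module via the braiding. Put
\[
T^d(X)=\bigoplus_{i}W^d_i,
\]
and let $B^d_X$ be the set of isomorphism classes of indecomposable summands of $T^d(X)$. For a superspace, $T^d(X)$ is the usual tensor superspace.

The restriction of $T^{d'+d''}(X)$ to $\Si_{d'}\times\Si_{d''}$ is the sum of the modules $W_i^{d'}\boxtimes W_j^{d''}$, each with multiplicity equal to the length of $L_i\otimes L_j$, which is positive. Hence its indecomposable summands are exactly the modules
\begin{equation}\label{eq:res}
M'\boxtimes M''\qquad(M'\in B_X^{d'},\ M''\in B_X^{d''}).
\end{equation}

Let $\C$ be a tensor subcategory of $\Ver_p$, and put $B^d[\C]=\bigcup_{Y\in\C}B^d_Y$. An object $X\in\C$ is \emph{$d$-discerning in $\C$} if $B_X^d=B^d[\C]$. By \cite[Theorem 9.1.1]{Co}, this holds if and only if the evaluation functor
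\begin{equation}\label{eq:evC}
\mathrm{SPol}^d\C\longrightarrow\mathrm{Rep}^d_\C\,GL(X)
\end{equation}
from strict polynomial functors to polynomial representations of degree $d$ is an equivalence. Moreover, up to tensoring with simple objects of $\C$, the simple polynomial functors are indexed by $B^d[\C]$, and the one indexed by $M$ is nonzero on $X$ exactly when $M\in B^d_X$; see \cite[\S3.2]{CH}. We may therefore work entirely with the sets $B^d_X$.

We call $X$ \emph{$d$-faithful} if $\k\Si_d$ acts faithfully on $X^{\otimes d}$, or equivalently on $T^d(X)$.

\begin{lemma}\label{lem:ann}
Let $N,N'$ be $\k\Si_d$-modules with $\Ann\,N'\subseteq\Ann\,N$. Then every indecomposable projective summand of $N$ is a summand of $N'$. Also, $N$ is faithful if and only if every indecomposable projective module is a summand of $N$.
\end{lemma}

\begin{proof}
Let $P=\k\Si_d\epsilon$ with $\epsilon$ a primitive idempotent, and let $z$ generate the simple socle of $P$. The homomorphisms $P\to N$ are the maps $x\mapsto xv$ with $v\in N$. Such a map is injective exactly when $zv\ne0$. As $P$ is an injective module, $P\mid N$ if and only if $zN\neq0$. This proves the first claim and one direction of the second. Conversely, if every $P$ divides $N$, then the regular module divides a direct sum of copies of $N$.
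\end{proof}

\subsection{The superspaces and the core of an object}\label{sec:core}
From now on we write
\[
X=\bigoplus_{i=1}^{p-1}L_i^{\oplus m_i}=L_{i_1}\oplus\dots\oplus L_{i_r},\qquad i_1\le\dots\le i_r,
\]
and we put
\[
a_s=\sum_{t\le s}i_t,\qquad b_s=\sum_{t>s}(p-i_t)\qquad(0\le s\le r).
\]

\begin{lemma}\label{lem:lift}
We have $\Ann\,T^d(\k^{a_s|b_s})\subseteq\Ann\,T^d(X)$ for all $s$ and $d$.
\end{lemma}

\begin{proof}
The rule $M_0\oplus M_1\mapsto\overline{M_0}\oplus(L_{p-1}\otimes\overline{M_1})$ is a $\k$-linear symmetric monoidal functor from $C_p$-supermodules to $\Ver_p$. Take $M_0=\bigoplus_{t\le s}J_{i_t}$ and $M_1=\bigoplus_{t>s}J_{p-i_t}$. This supermodule has underlying superspace $\k^{a_s|b_s}$, and its image is $X$.
\end{proof}

Let $\kappa(X)$ be the partition with $a_r$ rows in which row $x$ has length $b_{t-1}$ for $a_{t-1}<x\le a_t$. Its addable nodes are $(a_s+1,b_s+1)$ for $0\le s\le r$, and its removable nodes are $(a_t,b_{t-1})$ for $1\le t\le r$. So for any partition $\rho$,
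\begin{equation}\label{eq:contain}
\rho\subseteq\kappa(X)\iff(a_s+1,b_s+1)\notin\rho\ \text{ for all }s.
\end{equation}

\begin{lemma}\label{lem:core}
The partition $\kappa(X)$ is a $p$-core. All its addable nodes have residue $-a_r$, and it has exactly $m_i$ removable nodes of residue $-a_r-i$ for $1\le i\le p-1$.
\end{lemma}

\begin{proof}
The first column hook lengths are the numbers $(r-t)p+y$ with $1\le t\le r$ and $p-i_t\le y\le p-1$. Since $i_t\le i_{t+1}$, subtracting $p$ from one of them gives either another one or a negative number. Hence $\kappa(X)$ is a $p$-core. The residue of a node $(x,y)$ is $y-x$ modulo $p$, and we have $b_s-a_s\equiv-a_r$ and $b_{t-1}-a_t\equiv-a_r-i_t$.
\end{proof}

\section{Projective summands and Demazure modules}\label{sec:proj}

The indecomposable projective $\k\Si_d$-modules are the Young modules $P_\lambda=Y^\lambda$, where $\lambda\vdash d$ is \emph{restricted}, that is, $\lambda_x-\lambda_{x+1}<p$ for all $x$. The Mullineux involution $\lambda\mapsto\lambda^*$ is defined by $P_{\lambda^*}\cong P_\lambda\otimes\mathrm{sgn}$. Put
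\[
R(X)=\{\lambda\text{ restricted}\ ;\ P_\lambda\mid T^{|\lambda|}(X)\}.
\]
This set contains partitions of various sizes, including $\varnothing$.

\subsection{Tensor superspace}
The next lemma is a form of the restricted case of the classification in \cite[\S6]{BKu}. We include a proof.

\begin{lemma}\label{lem:super}
The set $R(\k^{m|n})$ consists of the restricted $\lambda$ with $\ell\big((\lambda_{>m})^*\big)\le n$. It has $p^{m+n}$ elements.
\end{lemma}

\begin{proof}
Let $\lambda\vdash d$ be restricted, and choose $u,v>\max(d,m,n)$. Let $\mathsf L$ be the simple $GL(u|v)$-supermodule of highest weight $(\lambda|0)$; it is polynomial. By Donkin \cite[2.3]{Do} (see also \cite[\S2.2]{CEKO}), the multiplicity of $P_\lambda$ as a summand of a weight space of $(\k^{u|v})^{\otimes d}$ equals the dimension of the corresponding weight space of $\mathsf L$. Call a weight \emph{small} if it is supported on the first $m$ even and the first $n$ odd coordinates. Then $\lambda\in R(\k^{m|n})$ if and only if $\mathsf L$ has a small weight.

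Suppose $m\ge1$. Let $G'=GL(1)\times GL(u-1|v)$, let $U^\pm$ be the unipotent radicals of the two parabolic subgroups with Levi factor $G'$, and let $\mathsf L'$ be the sum of the weight spaces of $\mathsf L$ whose first coordinate takes the maximal value $\lambda_1$. Then $U^+$ acts trivially on $\mathsf L'$. By the PBW theorem for distributions, $\mathsf L=\mathrm{Dist}(U^-)\mathsf L''$ for every nonzero $G'$-subsupermodule $\mathsf L''\subseteq\mathsf L'$, and this forces $\mathsf L''=\mathsf L'$. Thus $\mathsf L'$ is the simple $GL(u-1|v)$-supermodule of highest weight $(\lambda_{>1}|0)$.

It also follows that every weight of $\mathsf L$ is obtained from a weight of $\mathsf L'$ by lowering the first coordinate and raising others. All coordinates are nonnegative, so $\mathsf L$ has a small weight if and only if $\mathsf L'$ has one. We conclude that
\[
\lambda\in R(\k^{m|n})\iff\lambda_{>1}\in R(\k^{m-1|n}).
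\]
Since $R(0)=\{\varnothing\}$, the set $R(\k^{n|0})$ consists of the $p^n$ restricted partitions with at most $n$ parts. Twisting by the sign gives $R(\k^{0|n})=R(\k^{n|0})^*$, and the description follows. Finally, a restricted partition $\lambda$ is specified by $\lambda_{>m}$ and $m$ arbitrary differences in $\{0,\dots,p-1\}$.
\end{proof}

\subsection{Arbitrary objects}
Let $K$ be the complex vector space with basis all $[P_\lambda]$. It is the basic representation of $\widehat{\mathfrak{sl}}_p$, and each $p$-core $\kappa$ gives a Demazure module $K_\kappa\subseteq K$, generated by the class of the Specht module $S^\kappa$ under the $i$-restriction operators $e_i$. The facts (D1)--(D3) used below are stated in Appendix \ref{app:dem}. Let $K_X\subseteq K$ be the span of the $[P_\lambda]$ with $\lambda\in R(X)$.

\begin{proposition}\label{prop:lower}
We have $K_{\kappa(X)}\subseteq K_X$.
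\end{proposition}

\begin{proof}
By \eqref{eq:res} with $d''=1$, the space $K_X$ is stable under all $e_i$. So it suffices to show that $S^\kappa\mid T^d(X)$, where $\kappa=\kappa(X)$ and $d=|\kappa|$. The module $S^\kappa$ is simple and projective, say $S^\kappa\cong\k\Si_d\epsilon$. We have to prove that $\epsilon X^{\otimes d}\ne0$.

Let $V=\bigoplus_tJ_{i_t}$, so that $\overline V=X$ and $\overline{\epsilon V^{\otimes d}}=\epsilon X^{\otimes d}$. Choose a basis $v_1,\dots,v_{a_r}$ of $V$ such that the $v_x$ with $a_{t-1}<x\le a_t$ span $J_{i_t}$. The $\alpha$-weight space of $V^{\otimes d}$ is the permutation module $M^\alpha$. Since $S^\kappa$ lies in a block of defect zero, Young's rule shows that $\dim\epsilon M^\alpha$ is the number of semistandard tableaux of shape $\kappa$ and content $\alpha$.

Consider the $C_p$-direct summand of $\epsilon V^{\otimes d}$ that has degree $i_tb_{t-1}$ in $J_{i_t}$ for each $t$. Its dimension is the number of semistandard tableaux of shape $\kappa$ having $i_tb_{t-1}$ entries in the interval $(a_{t-1},a_t]$ for each $t$. In such a tableau the entries at most $a_t$ lie in the first $a_t$ rows, and by counting they fill those rows. So the $i_t$ rows of the $t$-th rectangular block are filled with $i_t$ letters, which can be done in just one way. Thus $\epsilon V^{\otimes d}$ has the summand $J_1$, and $\epsilon X^{\otimes d}$ contains $\one$.
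\end{proof}

\begin{theorem}\label{thm:dem}
For every $X\in\Ver_p$ we have $K_X=K_{\kappa(X)}$ and
\[
R(X)=\bigcap_{s=0}^rR(\k^{a_s|b_s})=\big\{\lambda\text{ restricted}\ ;\ \ell\big((\lambda_{>a_s})^*\big)\le b_s\text{ for }0\le s\le r\big\}.
\]
This set has $\prod_i\binom pi^{m_i}$ elements.
\end{theorem}

\begin{proof}
Lemma \ref{lem:core}, (D1) and (D3) give $\dim K_{\kappa(X)}=\prod_i\binom pi^{m_i}$. For $X=\k^{m|n}$ this number is $p^{m+n}$, which equals $\dim K_X$ by Lemma \ref{lem:super}. By Proposition \ref{prop:lower}, we therefore have $K_X=K_{\kappa(X)}$ whenever $X$ is a superspace.

Now let $X$ be arbitrary, and put $\kappa_s=\kappa(\k^{a_s|b_s})$. Proposition \ref{prop:lower} and Lemmas \ref{lem:ann} and \ref{lem:lift} give
\begin{equation}\label{eq:chain}
K_{\kappa(X)}\ \subseteq\ K_X\ \subseteq\ \bigcap_sK_{\k^{a_s|b_s}}\ =\ \bigcap_sK_{\kappa_s}.
\end{equation}
By (D2), the last space is spanned by the basis vectors $\beta$ such that $\iota(\beta)\subseteq\kappa_s$ for all $s$. The node $(a_s+1,b_s+1)$ is addable for $\kappa_s$, so it does not belong to $\iota(\beta)$. By \eqref{eq:contain} we get $\iota(\beta)\subseteq\kappa(X)$, and hence $\beta\in K_{\kappa(X)}$. So all the spaces in \eqref{eq:chain} are equal. The two in the middle are spanned by subsets of the basis $\{[P_\lambda]\}$, and the description of $R(X)$ follows using Lemma \ref{lem:super}.
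\end{proof}

\subsection{Faithfulness}
For $a,b\ge0$ and $0\le j\le p$, put
\[
h_j(a,b)=(a+1)(b+1)-(a+1-j)_+(b+1-p+j)_+,\qquad f(a,b)=\min_{1\le j\le p-1}h_j(a,b).
\]
Note that $f(a,b)=f(b,a)$. For $a\ge b$, it is proved in \cite[Theorem A and \S2.1]{CEKO} that $\k^{a|b}$ is $d$-faithful if and only if
\[
d<\min_{1\le c\le b+1}\big(c(a+1)+(p-c)(b+1-c)\big)=(a+1)(b+1)-\max_{1\le c\le b+1}g(c),
\]
where $g(c)=(a+1-p+c)(b+1-c)$. Since $g(b+1)=0$, the maximum equals that of $(a+1-p+c)_+(b+1-c)_+$ over all $c\ge1$. It is attained with $c\le p-1$, because $g$ is decreasing for $c\ge p/2$. Putting $j=p-c$, and twisting by the sign if $a<b$, we obtain
\begin{equation}\label{eq:CEKO}
\k^{a|b}\text{ is $d$-faithful}\iff d<f(a,b).
\end{equation}

\begin{corollary}\label{cor:faithful}
An object $X\in\Ver_p$ is $d$-faithful if and only if
\[
d<\phi(X):=\min_{0\le s\le r}f(a_s,b_s).
\]
Moreover,
\begin{equation}\label{eq:closed}
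\phi(X)\ \ge\ p+\min_{1\le j\le p-1}\Big(\sum_{i=1}^{p-1}m_i\min(i,j)\big(p-\max(i,j)\big)-j(p-j)\Big),
\end{equation}
with equality if $\sum_im_i\min(i,p-i)\ge p-2$.
\end{corollary}

\begin{proof}
The first statement follows from Lemma \ref{lem:ann}, Theorem \ref{thm:dem} and \eqref{eq:CEKO}. For the second, put $\pi_j=(a+1-j)(b+1-p+j)$ and
\[
q_j(a,b)=(a+1)(b+1)-\pi_j=p+(p-j)a+jb-j(p-j).
\]
We have $\pi_j\ge0$ for $j=\min(a+1,p-1)$, and each product $(a+1-j)_+(b+1-p+j)_+$ equals $0$ or $\pi_j$. Hence $f(a,b)\ge\min_{1\le j\le p-1}q_j(a,b)$. If $a+b\ge p-2$, the two factors of $\pi_j$ are never both negative, and equality holds.

The summand $L_{i_t}$ contributes $(p-j)i_t$ to $(p-j)a_s+jb_s$ if $t\le s$, and $j(p-i_t)$ otherwise. The first number is at most the second exactly when $i_t\le j$. As the $i_t$ are increasing, we get
\[
\min_s\big((p-j)a_s+jb_s\big)=\sum_im_i\min(i,j)\big(p-\max(i,j)\big).
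\]
It remains to note that $a_s+b_s\ge\sum_im_i\min(i,p-i)$ for all $s$.
\end{proof}

By \cite[Proposition 9.5.3]{Co}, the range $d<\phi(X)$ is also the exact range in which $\k\Si_d\to\End_{GL(X)}(X^{\otimes d})$ is an isomorphism.

\begin{example}
Let $p=5$ and $X=L_2\oplus L_3$. The superspaces are $\k^{0|5}$, $\k^{2|2}$ and $\k^{5|0}$, and the core is $(5,5,2,2,2)$. Exactly $100$ indecomposable projective modules occur in the tensor powers of $X$, and $\phi(X)=\min(6,9,6)=6$.
\end{example}

\section{Simple polynomial functors}\label{sec:simple}

We now describe all of $B_X^d$. The result corresponds to the Steinberg tensor product theorems for $GL(m|n)$ \cite{Ku} and $GL(X)$ \cite{Kan}. We prove it directly with vertices and relative traces, as is customary for Young modules \cite{Er,Do}.

\subsection{Green correspondence}
Say that an indecomposable $\k\Si_d$-module has \emph{Frobenius type} if its vertex fixes no point of $\{1,\dots,d\}$. For $d\ge1$ this means that it is not relatively $\Si_{d-1}$-projective. The trivial module of $\Si_0$ has Frobenius type.

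We use the Burry--Carlson--Puig theorem \cite[Theorem 3.12.3]{Be} in the following form. Let $Q$ be a $p$-subgroup of a finite group $G$, let $N_G(Q)\le H\le G$, and let $M$ be an indecomposable $\k G$-module with vertex $Q$. Then $M$ is a summand of a $\k G$-module $N$ if and only if its Green correspondent is a summand of $\Res_HN$.

Let $\lambda\vdash d'$ be restricted, let $U$ be a $\k\Si_{d''}$-module of Frobenius type with vertex $Q$, and put $d=d'+d''$ and $H=\Si_{d'}\times\Si_{d''}$. The indecomposable $\k H$-module $P_\lambda\boxtimes U$ has vertex $1\times Q$. The normalizer of $1\times Q$ in $\Si_d$ preserves its set of fixed points, and so lies in $H$. Let $M(\lambda,U)$ be the Green correspondent of $P_\lambda\boxtimes U$ for $\Si_d$. It determines $d'$, the number of fixed points of its vertex, and hence it determines the pair $(\lambda,U)$.

\begin{proposition}\label{prop:green}
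The set $B_X^d$ consists of the modules $M(\lambda,U)$ such that $\lambda\in R(X)$ and $U\in B_X^{d-|\lambda|}$ has Frobenius type.
\end{proposition}

\begin{proof}
By the theorem just quoted and \eqref{eq:res}, we have $M(\lambda,U)\in B^d_X$ if and only if $\lambda\in R(X)$ and $U\in B_X^{d-|\lambda|}$. Conversely, let $M\in B_X^d$. It has a vertex of the form $1\times Q\le\Si_{d'}\times\Si_{d''}$, where $Q$ has no fixed point. By \eqref{eq:res}, its Green correspondent is of the form $M'\boxtimes M''$. This module has vertex $1\times Q$, so its restriction to $\Si_{d'}$ is projective by Mackey's formula. Thus $M'$ is projective, and $M''$ has vertex $Q$.
\end{proof}

\subsection{Summands of Frobenius type}
Let $d\ge1$. If $Z$ is a vector space or an object of $\Ver_p$ with an action of $\Si_d$, let
\[
\Hb(Z)=\mathrm{coker}\big(\Tr:Z^{\Si_{d-1}}\to Z^{\Si_d}\big),
\]
where $\Tr$ is the relative trace. The functor $\Hb$ is additive and commutes with $\Hom(\one,-)$. It vanishes on summands of objects induced from $\Si_{d-1}$, since the identity of such a summand is a relative trace. If $\Si_d$ acts on an algebra $Z$ by automorphisms, then $\Hb(Z)$ is a quotient algebra of $Z^{\Si_d}$.

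\begin{lemma}\label{lem:vanish}
Let $E_1,\dots,E_u$ be simple objects of $\Ver_p$, let $\alpha$ be a composition of $d$, and let $Z=\Ind_{\Si_\alpha}^{\Si_d}(E_1^{\otimes\alpha_1}\otimes\dots\otimes E_u^{\otimes\alpha_u})$. If $\alpha_t>0$ and $E_t\not\cong\one$ for some $t$, then $\Hb(Z)=0$.
\end{lemma}

\begin{proof}
If $\alpha_t<p$, then $\Si_\alpha$ has a subgroup of index $\alpha_t$, prime to $p$, that fixes a point. So $Z$ is a summand of an object induced from $\Si_{d-1}$.

Suppose $\alpha_t\ge p$, and let $E_t=L_i$ with $i\ge2$. The symmetrizer of $\Si_{p-1}$ kills $(\k^{0|p-i})^{\otimes(p-1)}$, because $p-i<p-1$. By Lemma \ref{lem:lift} it kills $L_i^{\otimes(p-1)}$. As $(p-1)!$ is invertible, $L_i^{\otimes(p-1)}$ has no $\Si_{p-1}$-invariants. Hence $L_i^{\otimes\alpha_t}$ has no $\Si_{\alpha_t}$-invariants, and $Z^{\Si_d}=0$.
\end{proof}

Let $A=\End(X)=\prod_i\mathrm{Mat}_{m_i}(\k)$. The algebra $\Gamma^cA=(A^{\otimes c})^{\Si_c}$ is the product of the algebras $\bigotimes_iS(m_i,c_i)$ over all $(c_i)$ with sum $c$. By \cite{Gr}, its simple modules $\mathsf L(\bmu)$ are indexed by the tuples of partitions $\bmu=(\mu^1,\dots,\mu^{p-1})$ with $|\bmu|=\sum_i|\mu^i|=c$ and $\ell(\mu^i)\le m_i$.

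\begin{proposition}\label{prop:trace}
The algebra $\Hb\big(\End_\k T^d(X)\big)$ is zero if $p\nmid d$, and is isomorphic to $\Gamma^cA$ if $d=pc$.
\end{proposition}

\begin{proof}
Write $E=X\otimes X^*=(A\otimes\one)\oplus E'$, where $E'$ has no summand $\one$. Decompose $E$ into simple objects and expand $E^{\otimes d}$. Lemma \ref{lem:vanish} shows that the inclusion of $A^{\otimes d}\otimes\one$ induces an isomorphism
\[
\Hb(A^{\otimes d})\otimes\one\ \cong\ \Hb(E^{\otimes d}).
\]
On the other hand, $E^{\otimes d}\cong X^{\otimes d}\otimes(X^{\otimes d})^*$, so that
\[
\Hb(E^{\otimes d})\ \cong\ \bigoplus_{i,j}\Hb\big(\Hom_\k(W^d_j,W^d_i)\big)\otimes L_i\otimes L_j^*.
\]
For $i\ne j$, the object $L_i\otimes L_j^*$ is nonzero and has no summand $\one$. Comparing the two formulas gives $\Hb(\Hom_\k(W^d_j,W^d_i))=0$ for $i\neq j$. Now apply $\Hom(\one,-)$. We find that the natural algebra map $A^{\otimes d}\to\End_\k T^d(X)$ induces an isomorphism
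\[
\Hb(A^{\otimes d})\ \cong\ \prod_i\Hb(\End_\k W_i^d)\ =\ \Hb\big(\End_\k T^d(X)\big).
\]

Let $x_1,\dots,x_u$ be the matrix units of $A$. Then $\Gamma^dA$ has a basis of orbit sums $x^{(\alpha)}$, where $x_t$ occurs $\alpha_t$ times. The image of $\Tr$ is spanned by the elements $\Tr(x^{(\alpha-\varepsilon_t)}\otimes x_t)=\alpha_tx^{(\alpha)}$. So $\Hb(A^{\otimes d})$ has as a basis the classes of the $x^{(\alpha)}$ with all $\alpha_t$ divisible by $p$. In particular, it vanishes if $p\nmid d$.

If $d=pc$, consider the linear map $\Gamma^{d}A\to\Gamma^cA$ that sends $x^{(p\gamma)}$ to $x^{(\gamma)}$ and all other basis vectors to zero. It is dual to the coalgebra map that replaces each matrix coordinate by its $p$-th power. Hence it is an algebra homomorphism. It is surjective, and its kernel is the image of $\Tr$.
\end{proof}

\subsection{Classification}
The indecomposable summands of $T^d(X)$ correspond to the simple modules of $\End_{\Si_d}T^d(X)$. By Higman's criterion, a summand is relatively $\Si_{d-1}$-projective exactly when its idempotent lies in the image of $\Tr$. So the summands of Frobenius type correspond to the simple modules of $\Hb(\End_\k T^d(X))$. By Proposition \ref{prop:trace}, we may label them $U_{\bmu}$, where $p|\bmu|=d$ and $\ell(\mu^i)\le m_i$ for all $i$.

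These labels do not depend on $X$. Indeed, let $X$ be the summand of an object $Y$ cut out by a diagonal idempotent $e\in\End(Y)$. Then $T^{pc}(X)=e^{\otimes pc}T^{pc}(Y)$, and the isomorphism of Proposition \ref{prop:trace} for $Y$ sends $e^{\otimes pc}$ to $e^{\otimes c}$. By \cite[\S6.5]{Gr}, the module $e^{\otimes c}\mathsf L(\bmu)$ is the simple $\Gamma^cA$-module with label $\bmu$ if $\ell(\mu^i)\le m_i$ for all $i$, and is zero otherwise.

Write $M(\lambda,\bmu)=M(\lambda,U_{\bmu})$, where the empty tuple labels the trivial module of $\Si_0$. Proposition \ref{prop:green} and Theorem \ref{thm:dem} now give the following.

\begin{theorem}\label{thm:class}
The modules $M(\lambda,\bmu)$, with $\lambda$ restricted and $|\lambda|+p|\bmu|=d$, are pairwise nonisomorphic and exhaust $B^d[\Ver_p]$. We have $M(\lambda,\bmu)\in B_X^d$, so that the corresponding simple polynomial functor is nonzero on $X$, if and only if
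\[
\ell(\mu^i)\le m_i\quad(1\le i\le p-1)\qquad\text{and}\qquad\ell\big((\lambda_{>a_s})^*\big)\le b_s\quad(0\le s\le r).
\]
\end{theorem}

\section{Equivalences of categories}\label{sec:equiv}

Throughout this section, $d\ge1$.

\subsection{Verlinde categories}\label{sec:verlinde}
We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $\C$ be a tensor subcategory of $\Ver_p$, with simple objects $L_i$ for $i\in I$. Let $X\in\C$, and put $m_0=\min_{i\in I}m_i$. Then the evaluation functor \eqref{eq:evC} is an equivalence if and only if
\[
d<\min\big(\phi(X),\ p(m_0+1)\big).
\]
\end{theorem}

\begin{proof}
The category $\C$ contains $\k^{d|0}$, which is $d$-faithful. So by Theorem \ref{thm:class}, the set $B^d[\C]$ consists of all $M(\lambda,\bmu)$ of degree $d$ with $\mu^i=\varnothing$ for $i\notin I$.

Suppose that $d$ satisfies the bound, and take such a pair $(\lambda,\bmu)$. Then $|\lambda|<\phi(X)$, so $\lambda\in R(X)$ by Corollary \ref{cor:faithful} and Lemma \ref{lem:ann}. Also $\ell(\mu^i)\le d/p<m_i+1$ for $i\in I$. Hence $M(\lambda,\bmu)\in B_X^d$.

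If $d\ge\phi(X)$, then some projective module in $B^d[\C]$ is missing from $B^d_X$. If $d\ge p(m_i+1)$ for some $i\in I$, take $\mu^i=(1^{m_i+1})$, all other components of $\bmu$ empty, and $\lambda=(1^{d-p(m_i+1)})$. Then $M(\lambda,\bmu)$ is missing from $B^d_X$.
\end{proof}

\begin{corollary}\label{cor:ver}
Let $p\ge5$ and $X\in\Ver_p$.
\begin{itemize}
\item[(i)] If $d\ge p$, then $X$ is $d$-discerning in $\Ver_p$ if and only if $m_i\ge\lfloor d/p\rfloor$ for all $i$.
\item[(ii)] If $d<p$, then $X$ is $d$-discerning in $\Ver_p$ if and only if $d<(a_s+1)(b_s+1)$ for all $s$.
\end{itemize}
\end{corollary}

\begin{proof}
The condition in (i) says that $d<p(m_0+1)$, and it forces $m_0\ge1$. We have $\sum_i\min(i,j)(p-\max(i,j))=pj(p-j)/2$, and $j(p-j)\ge4$ for $1\le j\le p-1$. So \eqref{eq:closed} gives
\[
\phi(X)\ \ge\ p+4\big(\tfrac12m_0p-1\big)\ \ge\ p(m_0+1).
\]
Thus $d<\phi(X)$ holds automatically.

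For (ii), suppose that $h_j(a,b)<(a+1)(b+1)$. Then $a\ge j$ and $b\ge p-j$, so $h_j(a,b)=q_j(a,b)\ge p+j(p-j)$. Hence for $d<p$ the inequalities $d<f(a,b)$ and $d<(a+1)(b+1)$ are equivalent.
\end{proof}

\begin{remark}
Every Frobenius exact symmetric tensor category $\mathcal D$ of moderate growth has a tensor functor $\Phi$ to $\Ver_p$ \cite{CEO}, and the sets $B_X^d$ are invariant under tensor functors \cite{Co}. So Corollary \ref{cor:faithful} and Theorem \ref{thm:main} settle both problems for every object $X$ of $\mathcal D$. One applies them to $\Phi(X)$, with $\C$ the tensor subcategory generated by the image of $\Phi$.
\end{remark}

\subsection{Polynomial functors of types I and II}
Now let $\k$ be any field of characteristic different from $2$, with $p=\infty$ in characteristic zero. For a finite dimensional superalgebra $\mathcal A$, let $\mathcal V_{\mathcal A}$ be the category of finite dimensional projective right $\mathcal A$-supermodules. The category $\Gamma^d\mathcal V_{\mathcal A}$ has the same objects, and morphism spaces $\Gamma^d\Hom_{\mathcal A}(V,W)$. Let $\Pol_d(\mathcal A)$ be the category of even $\k$-linear functors from $\Gamma^d\mathcal V_{\mathcal A}$ to finite dimensional superspaces.

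In the notation of \cite{Ax1}, we have $\Pol^\I_d=\Pol_d(\k)$ and $\Pol_d^\II=\Pol_d(\C(1))$. Here $\C(1)$ is the rank one Clifford superalgebra, with regular supermodule $\U(1)$. The Schur superalgebras are
\[
\Sc(m|n,d)=\Gamma^d\End(\k^{m|n}),\qquad\Qc(n,d)=\Gamma^d\End_{\C(1)}(\U(1)^{\oplus n}).
\]

\begin{theorem}\label{thm:super}
Let $m,n\ge0$.
\begin{itemize}
\item[(i)] Evaluation at $\k^{m|n}$ is an equivalence $\Pol^\I_d\to{}_{\Sc(m|n,d)}\smod$ if and only if $d<\nu^\I(m,n)$.
\item[(ii)] Evaluation at $\U(1)^{\oplus n}$ is an equivalence $\Pol^\II_d\to{}_{\Qc(n,d)}\smod$ if and only if $d<\nu^\II(n)$.
\end{itemize}
Outside these ranges, the Schur superalgebra has fewer simple supermodules than there are simple functors.
\end{theorem}

\begin{proof}
Let $P$ be the object at which we evaluate. By Proposition \ref{prop:full}, we must decide whether $e^{\otimes d}$ is full in $\Gamma^d\End_{\mathcal A}(Z)$ for all large $Z=P\oplus P'$, where $e$ is the projection onto $P$. Fullness is unaffected by field extension, so for (i) and (ii) we may assume that $\k$ is algebraically closed.

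Proof of (i). We have $\Gamma^d\End(Z)=\End_{\k\Si_d}(Z^{\otimes d})$ by \cite[\S3.1]{Ax1}. So $e^{\otimes d}$ is full exactly when every indecomposable summand of $Z^{\otimes d}$ is a summand of $P^{\otimes d}$. In characteristic zero, $S^\lambda$ occurs in $P^{\otimes d}$ if and only if $\lambda_{m+1}\le n$ \cite{BR}. This holds for all $\lambda\vdash d$ exactly when $d<(m+1)(n+1)$.

For finite $p$, apply Theorem \ref{thm:main} with $I=\{1,p-1\}$. By \eqref{eq:CEKO}, the bound is the least of $f(m,n)$, $p(m+1)$ and $p(n+1)$. Now $f(m,n)\le(m+1)(n+1)$, while
\[
h_0(m,n)=(m+1)\min(n+1,p),\qquad h_p(m,n)=(n+1)\min(m+1,p).
\]
So the bound equals
\[
\min_{0\le j\le p}h_j(m,n)=(m+1)(n+1)-\max_{0\le j\le p}(m+1-j)_+(n+1-p+j)_+.
\]
The numbers $m+1-j$ and $n+1-p+j$ have sum $\sigma=m+n+2-p$, and they agree at $j=(p+m-n)/2$. If $\sigma\le0$, the maximum is $0$. If $\sigma\ge0$ and $|m-n|\le p$, it is $\lfloor\sigma^2/4\rfloor$. If $m-n\ge p$, it is attained at $j=p$, and the bound is $p(n+1)$. The case $n-m\ge p$ is symmetric. This is \eqref{eq:nuI}.

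Proof of (ii). Call a partition \emph{$p$-strict} if every repeated nonzero part is divisible by $p$; for $p=\infty$ this means strict. By \cite[\S10]{BKl}, the simple $\Qc(n,d)$-supermodules are indexed by the $p$-strict partitions of $d$ with at most $n$ parts. Let $Z=\U(1)^{\oplus u}$ with $u\ge\max(n,d)$. Then $e^{\otimes d}\Qc(u,d)e^{\otimes d}=\Qc(n,d)$. By the counting criterion of Appendix \ref{app:full}, $e^{\otimes d}$ is full if and only if every $p$-strict partition of $d$ has at most $n$ parts.

The $a$-th smallest nonzero part of a $p$-strict partition is at least $\min(a,p)$, since the parts below $p$ are distinct. So a $p$-strict partition with more than $n$ parts has size at least $\nu^\II(n)$. The parts $\min(a,p)$ for $1\le a\le n+1$ attain this size, and increasing the largest part attains every greater size.

Finally, over any field, the category of functors is equivalent to the supermodules over $\Gamma^d\End_{\mathcal A}(Z)$ for large $Z$, by what we have proved. The last assertion follows from the same counting criterion.
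\end{proof}

\subsection{Generalized Schur superalgebras}
The two types together govern all finite dimensional superalgebras. Over an algebraically closed field, this gives the optimal form of the equivalence $\Pol_d(\mathcal A)\simeq{}_{S^{\mathcal A}(m|n,d)}\smod$, proved in \cite{Ax2} for $m,n\ge d$.

\begin{corollary}
Let $\k$ be algebraically closed and $P\in\mathcal V_{\mathcal A}$. For each simple right $\mathcal A$-supermodule $D$, let $(m_D,n_D)$ be the superdimension of $\Hom_{\mathcal A}(P,D)$. Put $\nu_D=\nu^\I(m_D,n_D)$ if $D$ has type $\mathtt M$, and $\nu_D=\nu^\II(n_D)$ if $D$ has type $\mathtt Q$. Then evaluation at $P$ is an equivalence from $\Pol_d(\mathcal A)$ to the supermodules over $\Gamma^d\End_{\mathcal A}(P)$ if and only if $d<\nu_D$ for all $D$.
\end{corollary}

\begin{proof}
Let $Z=P\oplus P'$ be large and $\mathcal B=\End_{\mathcal A}(Z)$. The quotient of $\mathcal B$ by its radical is a product $\prod_D\mathcal B_D$, over the simple supermodules up to parity change. Each factor has the form $\End(\k^{u|v})$ or $\End_{\C(1)}(\U(1)^{\oplus u})$, according to the type of $D$. The image of $e$ in $\mathcal B_D$ is a projection onto $\k^{m_D|n_D}$ or $\U(1)^{\oplus n_D}$, respectively.

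The homomorphism
\[
\Gamma^d\mathcal B\longrightarrow\Gamma^d\Big(\prod_D\mathcal B_D\Big)=\prod_{\sum d_D=d}\ \bigotimes_D\Gamma^{d_D}\mathcal B_D
\]
is surjective. Its kernel is nilpotent, since it lies in the kernel of $\mathcal B^{\otimes d}\to(\prod_D\mathcal B_D)^{\otimes d}$. So fullness of $e^{\otimes d}$ can be tested in each factor on the right. If $d<\nu_D$ for all $D$, then by Theorem \ref{thm:super} each component is a tensor product of full idempotents, and hence is full. If $d\ge\nu_D$ for some $D$, the component in the factor $\Gamma^d\mathcal B_D$ is not full. Now apply Proposition \ref{prop:full}.
\end{proof}

\appendix

\section{Evaluation and full idempotents}\label{app:full}

An even idempotent $\epsilon$ of a finite dimensional superalgebra $S$ is \emph{full} if $S\epsilon S=S$. This holds exactly when $\epsilon$ kills no simple supermodule. The rule $D\mapsto\epsilon D$ is a bijection from the simple $S$-supermodules not killed by $\epsilon$ to the simple $\epsilon S\epsilon$-supermodules. Thus $\epsilon S\epsilon$ has at most as many simple supermodules as $S$, with equality if and only if $\epsilon$ is full.

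We quote \cite[Proposition A.1]{Ax1}. Let $P$ be an object of a category $\mathcal V$ enriched over finite dimensional superspaces, and suppose that composition $\hom(P,Y)\otimes\hom(Z,P)\to\hom(Z,Y)$ is surjective for all $Y,Z$. Then evaluation at $P$ is an equivalence from the even linear functors on $\mathcal V$ to the $\hom(P,P)$-supermodules.

\begin{proposition}\label{prop:full}
Let $P\in\mathcal V_{\mathcal A}$. Evaluation at $P$ is an equivalence on $\Pol_d(\mathcal A)$ if and only if, for every $Z=P\oplus P'$ in $\mathcal V_{\mathcal A}$, the idempotent $e^{\otimes d}$ is full in $\Gamma^d\End_{\mathcal A}(Z)$, where $e$ is the projection onto $P$. It suffices to test a family of such $Z$ of which every object is a summand.
\end{proposition}

\begin{proof}
Fullness says that $\mathrm{id}_Z$ is a sum of morphisms of $\Gamma^d\mathcal V_{\mathcal A}$ that factor through $P$. This property passes to summands of $Z$. If it holds for all objects, then the quoted result applies. If it fails for $Z$, let $G(Y)$ be the quotient of $\hom(Z,Y)$ by the span of the morphisms that factor through $P$. Then $G\in\Pol_d(\mathcal A)$ satisfies $G(P)=0$ and $G(Z)\ne0$, so evaluation is not faithful.
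\end{proof}

\section{Demazure modules}\label{app:dem}

Let $K$ be the direct sum, over all $d\ge0$, of the complexified Grothendieck groups of projective $\k\Si_d$-modules. For $i\in\Z/p$, let $e_i$ be $i$-restriction, a summand of restriction from $\Si_d$ to $\Si_{d-1}$. We use three known results.

\medskip
\noindent\textbf{(D1)} The operators of $i$-restriction and $i$-induction make $K$ the irreducible $\widehat{\mathfrak{sl}}_p$-module of highest weight $\Lambda_0$. Up to scalars, its extremal weight vectors are the classes $[S^\kappa]$ of the simple projective Specht modules, where $\kappa$ is a $p$-core. The value of the weight of $[S^\kappa]$ on the coroot $\alpha_i^\vee$ is the number of addable nodes of $\kappa$ of residue $i$ minus the number of removable ones. See \cite{LLT} and \cite[Chapters 9 and 11]{Kl}.

\medskip
The \emph{Demazure module} $K_\kappa$ is the smallest subspace that contains $[S^\kappa]$ and is stable under all $e_i$.

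\medskip
\noindent\textbf{(D2)} There are a basis $\mathbb B$ of $K$ and a map $\iota$ from $\mathbb B$ to the set of $p$-cores such that, for every $p$-core $\kappa$, the space $K_\kappa$ is spanned by $\{\beta\in\mathbb B\ ;\ \iota(\beta)\subseteq\kappa\}$.

Here $\mathbb B$ is the global basis at $q=1$. A Demazure module is spanned by the global basis elements indexed by its Demazure crystal \cite[\S3.2]{Ka1}. In the path model, that crystal consists of the Lakshmibai--Seshadri paths whose initial direction $\iota$ is bounded by the given Weyl group element \cite{Li,Ka2}. The Bruhat order on the orbit of $\Lambda_0$ is containment of $p$-cores \cite{La}.

\medskip
\noindent\textbf{(D3)} Suppose that, for some $c\in\Z/p$, the weight $\xi$ of $[S^\kappa]$ satisfies $\xi(\alpha^\vee_{c-i})=-m_i\le0$ for $1\le i\le p-1$. Then $\dim K_\kappa=\prod_i\binom pi^{m_i}$.

Indeed, after the diagram automorphism $j\mapsto c-j$, the space $K_\kappa$ is the $\mathfrak{sl}_p$-stable level one Demazure module with lowest weight $-\sum_im_i\omega_i$. By Fourier and Littelmann \cite{FL}, its restriction to $\mathfrak{sl}_p$ is the tensor product of fundamental representations $\bigotimes_i(\Lambda^i\mathbb C^p)^{*\otimes m_i}$. A tensor product structure of this kind for Demazure crystals appears earlier in \cite{KMOU}, and it suggested Theorem \ref{thm:dem}.

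\end{document}
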